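# A short proof of the Fontelos–Vega expansion for viscous vortex filaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontelos and Vega showed that a closed vortex filament of small circulation Reynolds number evolves under the Navier–Stokes equations into a deformed Lamb–Oseen vortex that follows the binormal flow. We give a short proof of their theorem, with the same profile and remainder bounds, for every simple closed $C^3$ curve. One Taylor expansion of the heat kernel along the curve yields the Gaussian core, its curvature correction and the desingularized Biot–Savart law. One scalar radial equation and a weighted energy estimate complete the proof.

## 1. Introduction

Let $\gamma_0:\mathbb T\to\mathbb R^3$ be a simple closed curve parametrized by arclength. Let $K=\operatorname{curl}(-\Delta)^{-1}$ be the Biot–Savart operator. We study

$$
\partial_t\omega-\nu\Delta\omega=\operatorname{curl}(K\omega\times\omega),\qquad \operatorname{div}\omega=0,\qquad \omega(0)=\Gamma\int_{\mathbb T}\gamma_0'(s)\,\delta_{\gamma_0(s)}\,ds. \tag{1}
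$$

Let $\gamma(s,t)$ solve the binormal flow

$$
\gamma_t=-\frac{\Gamma}{4\pi}\log\sqrt{\nu t}\;\gamma_s\times\gamma_{ss},\qquad \gamma(\cdot,0)=\gamma_0. \tag{2}
$$

Write $T=\gamma_s$ and $\kappa=|\gamma_{ss}|$. Let $r$ be the distance from $x$ to $\gamma(\cdot,t)$, and put $\rho=r/\sqrt{\nu t}$. For $x$ near the curve, let $\gamma(s,t)$ be the nearest point and $\theta$ the polar angle in the normal plane. The angle is measured from the principal normal, or from any normal if $\kappa=0$.

**Theorem.** *Let $\gamma_0\in C^3$. There are $\varepsilon_0,t_0,R,C>0$, depending only on $\gamma_0$, such that for $|\Gamma|/\nu\le\varepsilon_0$ problem (1) has a solution on $0<\nu t\le t_0$ of the form*

$$
\omega=\chi(r)\left[\frac{\Gamma e^{-\rho^2/4}}{4\pi\nu t}+\frac{\Gamma\kappa\,\rho\, e^{-\rho^2/4}\cos\theta}{8\pi\sqrt{\nu t}}+\frac{\Omega^{\rm c}\cos\theta+\Omega^{\rm s}\sin\theta}{\sqrt{\nu t}}\right]T+\tilde\omega . \tag{3}
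$$

*Here $\chi$ is a smooth cutoff, supported in $[0,R)$ and equal to $1$ on $[0,R/2]$. The coefficients and the remainder satisfy*

$$
|\Omega^{\rm c,s}(\rho;s,t)|\le C\frac{\Gamma^2}{\nu}(\rho+\rho^2)e^{-\rho^2/4},
$$

$$
\|\tilde\omega(t)\|_{L^2(\mathbb R^3)}^2+\nu\int_0^t\|\nabla\tilde\omega\|_{L^2(\mathbb R^3)}^2\,dt'\le C\,\Gamma^2\,\nu t\,|\log\nu t|^2 .
$$

This is Theorem 1 of Fontelos and Vega [FV]. As there, the radial profiles depend on $(s,t)$ as parameters. The datum is normalized to have circulation $\Gamma$, as in the restatement [FIV, Theorem 1.1].

### Previous results

Giga and Miyakawa [GM] solved (1) for small $\Gamma/\nu$. Bedrossian, Germain and Harrop-Griffiths [BGH] solved it for short times, for smooth curves and any circulation, as a perturbation of an Oseen vortex around the initial curve. Gallay and Šverák [GS] justified the motion of circular rings at large Reynolds number. Formal expansions for general filaments go back to Callegari and Ting [CT].

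For general curves, the expansion (3) is due to [FV]. Their proof places a Gaussian in each normal plane and desingularizes its Biot–Savart integral. It then writes the equations in moving Frenet and parallel frames and constructs two correctors.

Fontelos, Ispizua and Vega [FIV] extend this scheme to open curves, using Morrey spaces. Their theorem identifies the first term of (3), with a pointwise error of the size of the second. They indicate in a remark how the next terms arise. I know of no proof of the full statement above other than that of [FV].

### What is new

The contribution is the proof, which makes three simplifications.

1. **The main term is the heat kernel convolved with the moving filament.** This field already contains the first two terms of (3). Since $K=\int_0^\infty\operatorname{curl}e^{\tau\Delta}d\tau$, integrating its Taylor expansion in $\tau$ gives its velocity. The logarithm in (2) appears as $\int_t^1d\tau/\tau$. No singular integral has to be cut and matched.

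2. **The residual is estimated in divergence form.** The leading nonlinear term is then an exact gradient, and the next is a planar divergence. We need no moving frame, no torsion and no curvilinear vector Laplacian. We also need no derivative of $\gamma$ beyond the third, whereas [FV] differentiates the curvature twice.

3. **The energy estimate has an explicit weight.** Cauchy–Schwarz then replaces the Fefferman–Phong inequality of [FV] and the Morrey theory of [FIV].

The proof gives slightly more than the statement. The remainder bound holds in a weighted norm, and (17) expresses $\Omega^{\rm c,s}$ through one universal profile and a translation of the core.

Several ingredients are classical. Smoothing a filament by convolution is standard in vortex methods [L]. The weight follows Aronson's method [A]. For the linearization at the Oseen vortex and its translation modes, see [GW]. The profile equation is solved by contraction, as in [FV]. Apart from textbook analysis, the only result we quote is the solvability of the binormal flow.

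## 2. Set-up

Write $\omega(x,t)=\Gamma\omega'(x,\nu t)$ and drop the primes. Put

$$
\varepsilon=\Gamma/\nu,\qquad L=\log(1/t),\qquad k=\gamma_{ss},\qquad k_0=\gamma_0'',\qquad a^\perp=T\times a .
$$

The circulation is now $1$, and the equations are

$$
(\partial_t-\Delta)\omega=\varepsilon\operatorname{curl}(K\omega\times\omega),\qquad \gamma_t=\frac{\varepsilon L}{8\pi}k^\perp . \tag{4}
$$

Throughout, $|\varepsilon|\le1$ and $0<t\le t_0\le e^{-3}$. Constants $c,C>0$ depend only on $\gamma_0$. The letter $m$ denotes a function $m(s,t)\ge1$ with $\|m(\cdot,t)\|_{L^2(\mathbb T)}\le C$. Like $C$, it may change from line to line.

### The curve

We use the following result of Sulem–Sulem–Bardos, Zhou–Guo–Tan and Ding–Wang; see [JS, §1 and §1.2].

> For data in $H^2(\mathbb T;S^2)$, the equation $T_\vartheta=(T\times T_s)_s$ has a global solution, bounded in $H^2$ on bounded time intervals.

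Taking $T(0)=\gamma_0'$, $\gamma=\gamma_0+\int_0^\vartheta T\times T_s$ and $\vartheta=\varepsilon t(L+1)/8\pi$ solves the second equation in (4).

This is the only solution with bounded curvature. Indeed, the difference $z=T-\tilde T$ of two tangents satisfies $\frac12\frac d{d\vartheta}\|z\|_2^2=\int\det(z,k,\tilde k)$. The $T$-components of $z,k,\tilde k$ are $|z|^2/2$, $0$ and $\tilde k\cdot z$. So the determinant is $O(|z|^2)$, and Gronwall's lemma applies.

The $H^2$ bound and (4) give

$$
\begin{gathered}
|k|\le C,\qquad |k_s|\le m,\qquad |\gamma_t|\le CL,\qquad |T_t|\le Lm,\\
|\gamma-\gamma_0|\le CtL,\qquad |k-k_0|\le\sqrt{tL}\;m .
\end{gathered} \tag{5}
$$

The last bound follows from $\|k-k_0\|_2^2\le\|T-\gamma_0'\|_2\|k_s-k_0'\|_2\le CtL$. The Hardy–Littlewood maximal theorem and Cauchy–Schwarz, applied to $k_s$, give

$$
|k(s+\sigma)-k(s)|\le\eta(\sigma):=\min\big(m(s)|\sigma|,\;C|\sigma|^{1/2}\big). \tag{6}
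$$

### The tube

By (5), $\gamma\to\gamma_0$ in $C^1$ as $t\to0$, uniformly in $\varepsilon$. For small $t_0$ we therefore have the chord-arc bound $|\gamma(s+\sigma)-\gamma(s)|\ge c|\sigma|$ for $|\sigma|\le|\mathbb T|/2$. If $\gamma(s)$ is a nearest point to $x\in\mathbb R^3$, the triangle inequality then gives

$$
|x-\gamma(s+\sigma)|\ge c\,(r+|\sigma|). \tag{7}
$$

Since $k$ is bounded, there is also a fixed $R$ such that each point with $r<R$ is uniquely $x=\gamma(s)+y$ with $y\perp T(s)$ and $|y|<R$. In this tube $dx=h\,dy\,ds$, where $h=1-k\cdot y\in[\frac12,\frac32]$. Put $\xi=y/\sqrt t$, so that $\rho=|\xi|$.

We split $\nabla=\nabla_y+T\partial_T$, where $\nabla_y$ is the gradient within the normal plane and $\partial_T=T\cdot\nabla$. Differentiating $y\cdot T=0$ gives

$$
\partial_Ts=h^{-1},\qquad \partial_Ty=-h^{-1}(k\cdot y)T,\qquad \partial_T\rho=0 . \tag{8}
$$

In particular, $\partial_T$ does not cost a factor $t^{-1/2}$.

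### Error terms

Let $d(x)=\operatorname{dist}(x,\gamma_0)$, and define

$$
W=(9+d^2/t)^{3/4},\qquad \|f\|_W^2=\int_{\mathbb R^3}W|f|^2\,dx .
$$

By (5), $W$ is comparable to $(1+\rho)^{3/2}$.

We write $f=\mathcal O(A)$ if $|f|\le A\,m\,e^{-c\rho^2}$, with $m$ replaced by a constant outside the tube. This implies $\|f\|_W\le CA\sqrt t$. The ordinary symbol $O$ has its usual meaning.

Where $r\ge R/2$ we have $t^{-n}e^{-c\rho^2}=\mathcal O(1)$ for every fixed $n$. Thus a Gaussian term containing $1-\chi$ or a derivative of $\chi$ is $\mathcal O(1)$. We use this without further comment.

Call $F$ *negligible*, written $F\simeq0$, if

$$
F=F_0+\sum_{j=1}^3\partial_jF_j,\qquad \sqrt t\,\|F_0\|_W+\sum_{j=1}^3\|F_j\|_W\le CL .
$$

Terms that are $\mathcal O(L/t)$ are negligible. So are first spatial derivatives of terms that are $\mathcal O(L/\sqrt t)$.

## 3. Two weighted inequalities

Let $If=|x|^{-2}*|f|$, so that $|Kf|\le If$.

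**Lemma 1.** *We have $\|I(W^{-1})\|_\infty\le C\sqrt t$ and $\|W^{-1/2}If\|_2\le C\sqrt t\,\|f\|_W$.*

*Proof.* Let $B_a$ be any ball of radius $a$. The chord-arc bound gives $|B_a\cap\{d<\delta\}|\le Ca\delta^2$ for $\delta\le a$. Hence $\int_{B_a}d^{-3/2}\le Ca^{3/2}$, and

$$
a^{-2}\int_{B_a}W^{-1}\le C\min\big(a,\;t^{3/4}a^{-1/2}\big).
$$

Summing over dyadic $a$ proves the first bound.

By Cauchy–Schwarz, $(If)^2\le I(W^{-1})\,I(W|f|^2)\le C\sqrt t\,I(W|f|^2)$. Multiply by $W^{-1}$, integrate, and use Fubini and the first bound again. ∎

**Lemma 2.** *Let $F'=(F_1,F_2,F_3)$. The solution of $(\partial_t-\Delta)w=F_0+\sum\partial_jF_j$, $w(0)=0$, satisfies*

$$
\|w(t)\|_W^2+\int_0^t\|\nabla w\|_W^2\le C\Big(\int_0^t\|F_0\|_W\Big)^2+C\int_0^t\|F'\|_W^2 .
$$

*Proof.* Assume the right side is finite. Since $W\ge1$, we have $w\in C_tL^2\cap L^2_tH^1$. Put $\beta=|\nabla W|/W$. As $|\nabla d|\le1$,

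$$
3\beta^2\le\frac{27\,d^2}{4(9t+d^2)^2}\le\frac{3\,d^2}{4t(9t+d^2)}=-\frac{\partial_tW}{W}.
$$

Testing the equation with $Ww$ and using Young's inequality gives

$$
\begin{aligned}
\frac d{dt}\|w\|_W^2&\le\int W\Big[-3\beta^2|w|^2-2|\nabla w|^2+2\beta|w||\nabla w|+2|F'|\big(|\nabla w|+\beta|w|\big)+2|F_0||w|\Big]\\
&\le-\|\nabla w\|_W^2+3\|F'\|_W^2+2\|F_0\|_W\|w\|_W .
\end{aligned}
$$

Integrate in time, and absorb $\sup\|w\|_W$ by Young's inequality. To justify the computation, use the bounded weight $\min(W,n)$, which satisfies the same differential inequality, and let $n\to\infty$. ∎

**Remark.** The weight serves to bound $Kw$ on the vortex core. The arXiv version of [FV, §7] uses instead $\|Kw\times\omega_0\|_2\le Ct^{-1/2}\|w\|_2$, where $\omega_0$ is the approximate vorticity. That inequality misses a logarithm. As $t\to0$ it would give divergence-free $\dot H^1$ fields a trace of their normal components on the curve. But the Stokes flow of a normal line force, smoothed at scale $\delta$, has trace of order $|\log\delta|$ and $\dot H^1$ norm of order $|\log\delta|^{1/2}$. Lemma 1 has no such loss.

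## 4. The heat flow of the curve

Let $H_\tau$ be the heat kernel of $\mathbb R^3$, and let $g_\tau(y)=(4\pi\tau)^{-1}e^{-|y|^2/4\tau}$. For fixed $t$, define

$$
U_\tau(x)=\int_{\mathbb T}H_\tau(x-\gamma(\sigma))\,T(\sigma)\,d\sigma,\qquad
\omega_0=U_t,\qquad u_0=K\omega_0=\int_t^\infty\operatorname{curl}U_\tau\,d\tau .
$$

By (7), $|\omega_0|+\sqrt t\,|\nabla\omega_0|\le Ct^{-1}e^{-c\rho^2}$ on $\mathbb R^3$.

Fix $s$ and freeze the vectors $T=T(s)$ and $k=k(s)$. In the Cartesian coordinates $y+zT$, with $y\perp T$, define the smooth field

$$
M_\tau(y+zT)=g_\tau(y)\Big[T+zk+\frac{z^2+2\tau}{4\tau}(k\cdot y)\,T\Big].
$$

**Lemma 3.** *For $x=\gamma(s)+y$ in the tube, $0<\tau\le1$ and $j=0,1,2$,*

$$
|\nabla^jU_\tau(x)-\nabla^jM_\tau(y)|\le\min(m,C\tau^{-1/4})\;\tau^{-j/2}e^{-c|y|^2/\tau}. \tag{9}
$$

*Moreover,*

$$
\int_{\mathbb T}H_t(x-\gamma(\sigma))\,k(\sigma)\,d\sigma=\chi\,g_tk+\mathcal O(t^{-1/2}). \tag{10}
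$$

*Proof.* Put $Y=y-\sigma T$ and write $x-\gamma(s+\sigma)=Y-e$. By (6),

$$
e=\tfrac12\sigma^2k+O(\sigma^2\eta),\qquad T(s+\sigma)=T+\sigma k+O(|\sigma|\eta).
$$

Choose $\delta\le1$ so small that $|e|\le|\sigma|/2\le|Y|/2$ for $|\sigma|\le\delta$. For these $\sigma$ and $J=\nabla^jH_\tau$, Taylor's formula gives

$$
J(Y-e)\,T(s+\sigma)=J(Y)(T+\sigma k)-\tfrac12\sigma^2\,(k\cdot\nabla J)(Y)\,T+\text{error}.
$$

Since $|\sigma|\le C\eta$, the error is at most

$$
C\,|\sigma|\,\eta(\sigma)\,(1+\sigma^2/\tau)\;\tau^{-(3+j)/2}e^{-c(|y|^2+\sigma^2)/\tau}.
$$

Its integral in $\sigma$ is bounded by the right side of (9). By (7), the range $|\sigma|>\delta$ contributes $O(e^{-c/\tau})$, both to $\nabla^jU_\tau$ and to the integral of the main terms over $\mathbb R$.

That last integral is $\nabla^jM_\tau(y)$. Indeed, $H_\tau(y+(z-\sigma)T)$ equals $g_\tau(y)$ times a Gaussian density in $\sigma$ with mean $z$ and variance $2\tau$. Also $-k\cdot\nabla H_\tau=\frac{k\cdot y}{2\tau}H_\tau$. Integrating gives $M_\tau(y+zT)$ when $j=0$, and we differentiate under the integral for $j=1,2$. This proves (9).

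For (10), stop the expansion at the term $H_t(Y)k$. The error in the integrand is at most $C(m|\sigma|+\sigma^2/\sqrt t)\,t^{-3/2}e^{-c|Y|^2/t}$, whose integral is $\mathcal O(t^{-1/2})$. Outside the tube, use (7). ∎

Taking $\tau=t$ gives the first two terms of (3):

$$
\omega_0=\chi\,g_t\,\big(1+\tfrac12k\cdot y\big)T+E,\qquad E=\mathcal O(1),\qquad\nabla E=\mathcal O(t^{-1/2}). \tag{11}
$$

For $E$ and $\nabla_yE$ this is immediate from (9). For $\partial_TE$, note that $\partial_zM_t(y)=g_tk$, while (8) gives $\partial_T[g_t(1+\frac12k\cdot y)T]=g_tk+\mathcal O(t^{-1/2})$.

Integrating (9) in $\tau$ gives the velocity. To state the result, introduce the vorticity, stream function and angular velocity of the Oseen vortex:

$$
G=\frac{e^{-\rho^2/4}}{4\pi},\qquad \Psi=\int_1^\infty\frac{1-e^{-\rho^2/4\tau}}{4\pi\tau}\,d\tau,\qquad \alpha=\frac{\Psi'}{\rho}=\frac{1-e^{-\rho^2/4}}{2\pi\rho^2}.
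$$

Define also the velocity on the curve relative to the binormal flow, and the resulting displacement:

$$
V(s,t)=u_0(\gamma(s,t),t)-\frac L{8\pi}k^\perp,\qquad D(s,t)=\varepsilon\int_0^tV(s,t')\,dt' .
$$

**Lemma 4.** *In the tube,*

$$
u_0=\frac{\alpha\,\xi^\perp}{\sqrt t}+\frac L{8\pi}k^\perp+\tfrac12(k\cdot\xi)\,\alpha\,\xi^\perp-\tfrac12\Psi k^\perp+V+O(Lmr). \tag{12}
$$

*Moreover,*

$$
|V|\le C,\qquad|V_s|\le Lm,\qquad|D|\le C|\varepsilon|t,\qquad|D_s|\le\min(tLm,\,C). \tag{13}
$$

*Proof.* Direct differentiation gives

$$
\operatorname{curl}M_\tau(y)=\frac{g_\tau}{2\tau}\big(1+\tfrac12k\cdot y\big)y^\perp+\tfrac12g_\tau k^\perp,\qquad \partial_z\operatorname{curl}M_\tau(0)=0. \tag{14}
$$

For $\tau\ge1$, the quantities $\nabla U_\tau$, $\nabla^2U_\tau$ and $\nabla_y\operatorname{curl}M_\tau(y)$ are $O(\tau^{-2})$.

Since $\operatorname{curl}M_\tau(0)=k^\perp/(8\pi\tau)$, estimate (9) with $j=1$ gives $|V|\le C+C\int_t^1\tau^{-3/4}d\tau\le C$.

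Next apply (9) with $j=2$ on the segment from $\gamma(s)$ to $x$. This gives

$$
u_0(x)-u_0(\gamma(s))=\int_t^\infty\big[\operatorname{curl}M_\tau(y)-\operatorname{curl}M_\tau(0)\big]d\tau+O(Lmr).
$$

Now (12) follows from (14), because $\int_t^\infty\frac{g_\tau}{2\tau}d\tau=\alpha/t$ and $\int_t^\infty(g_\tau(y)-g_\tau(0))\,d\tau=-\Psi$.

Finally, (9) with $j=2$ and $y=0$, together with (14), gives

$$
|\partial_s[u_0(\gamma)]|\le\min(Lm,\;Ct^{-1/4}).
$$

The first alternative yields $|V_s|\le Lm$. Minkowski's inequality then yields $|D_s|\le tLm$. The second alternative yields $|D_s|\le C$, because (4) gives $D=\gamma_0-\gamma+\varepsilon\int_0^tu_0(\gamma)\,dt'$. This formula also shows that $D$ is $C^1$ for $t>0$. ∎

## 5. The corrector

We regard functions of $\rho$ as radial functions on $\mathbb R^4$, with Laplacian $\Delta_4=\partial_\rho^2+\frac3\rho\partial_\rho$. The reason is the planar identity $\Delta_\xi(\xi\cdot P(\rho))=\xi\cdot\Delta_4P$. Define

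$$
N=-\Delta_4+\tfrac\rho2\partial_\rho,\qquad Bq(\rho)=\int_\rho^\infty a^{-3}\int_0^a\sigma^3G(\sigma)q(\sigma)\,d\sigma\,da,
$$

$$
\Lambda=\tfrac12B-\alpha,\qquad \phi=\tfrac14\Psi-\tfrac32\alpha .
$$

Thus $-\Delta_4Bq=Gq$. Differentiating $2\alpha+\rho\alpha'=G$ gives $-\Delta_4\alpha=G/2$. Hence $B1=2\alpha$, that is, $\Lambda1=0$.

Let $\mathcal Y$ be the Banach space of continuous complex radial functions with finite norm $\|q\|=\sup|q|/(1+\rho)$. From the formula for $B$,

$$
|Bq|+\rho\,|(Bq)'|\le C\|q\|(1+\rho)^{-2}. \tag{15}
$$

So $\Lambda$ is bounded on $\mathcal Y$. Also $\phi\in\mathcal Y$.

**Lemma 5.** *For small $|\varepsilon|$ there is a radial $p=p_1+ip_2\in C^2(\mathbb R^4)$ with*

$$
(1+N)p+i\varepsilon(\Lambda p+\phi)=0,\qquad|p|+|p'|\le C|\varepsilon|(1+\rho). \tag{16}
$$

*Proof.* We use Mehler's formula. For $q\in\mathcal Y$ and $z\in\mathbb R^4$, put

$$
q_\lambda(z)=(e^{(1-\lambda)\Delta_4}q)(\sqrt\lambda\,z),\qquad\mathcal Rq=\int_0^1q_\lambda\,d\lambda .
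$$

Then $(1+N)q_\lambda=\partial_\lambda(\lambda q_\lambda)$, so $(1+N)\mathcal Rq=q$ in distributions. The heat kernel bounds give $|q_\lambda|+\sqrt{1-\lambda}\,|\nabla q_\lambda|\le C\|q\|(1+\rho)$. Hence $|\mathcal Rq|+|\nabla\mathcal Rq|\le C\|q\|(1+\rho)$.

For small $|\varepsilon|$, the map $p\mapsto-i\varepsilon\mathcal R(\Lambda p+\phi)$ is therefore a contraction of $\mathcal Y$. Its fixed point satisfies (16), and is $C^2$ by elliptic regularity. ∎

Define

$$
P=p_1(\rho)\,k_0+p_2(\rho)\,k_0^\perp+\frac{D}{2t},\qquad\Omega=G\,\xi\cdot P,\qquad\omega_1=\chi\,t^{-1/2}\,\Omega\,T . \tag{17}
$$

Using $k_0$ instead of $k$ avoids differentiating the curvature in time. The term containing $D$ is the first-order effect of translating the core by $D$. By (13) and (16), $|P|\le C|\varepsilon|(1+\rho)$.

We have $N1=\Lambda1=0$, $(t\partial_t+1)(D/t)=\varepsilon V$ and $\xi\cdot a^{\perp\perp}=-\xi\cdot a$. So the real and imaginary parts of (16) give

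$$
\xi\cdot\Big[(t\partial_t+1+N)P+\varepsilon(\Lambda P+\phi k_0)^\perp-\tfrac\varepsilon2V\Big]=0, \tag{18}
$$

where $\partial_t$ is taken at fixed $\rho$, $s$ and $T$.

Put $\Phi=-BP$. The planar velocity associated with $\Omega$ is

$$
v=\big(\nabla_\xi(\xi\cdot\Phi)\big)^\perp=\Phi^\perp+\rho^{-1}(\xi\cdot\Phi')\,\xi^\perp .
$$

It satisfies $\operatorname{div}_yv=0$ and $\nabla_y\times v=t^{-1/2}\Omega T$. By (8), (13) and (15),

$$
|v|\le C(1+\rho)^{-2},\qquad|\partial_Tv|\le Lm(1+\rho)^{-2}.
$$

Hence $f=|\omega_1-\operatorname{curl}(\chi v)|+|\operatorname{div}(\chi v)|$ is supported in the tube and bounded by $Lm(1+\rho)^{-2}$. Since $\int_0^\infty(1+\rho)^{-5/2}\rho\,d\rho<\infty$, we get $\|f\|_W\le CL\sqrt t$.

The identity $\chi v=K\operatorname{curl}(\chi v)-\nabla(-\Delta)^{-1}\operatorname{div}(\chi v)$ gives $|K\omega_1-\chi v|\le If$. By Lemma 1,

$$
\|W^{-1/2}(K\omega_1-\chi v)\|_2\le CtL . \tag{19}
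$$

## 6. The residual

Let $\omega_a=\omega_0+\omega_1$. By (11),

$$
\omega_a=\chi\zeta T+E,\qquad\zeta=t^{-1}G+t^{-1/2}\big(\tfrac12(k\cdot\xi)G+\Omega\big). \tag{20}
$$

Both $\omega_a$ and $\chi\zeta$ are bounded by $Ct^{-1}e^{-c\rho^2}$. Together with Lemma 1, this gives

$$
|\omega_a|+|\chi\zeta|\le\frac C{tW},\qquad\|K\omega_a\|_\infty\le\frac C{\sqrt t}. \tag{21}
$$

**Proposition 6.** *The residual $F=(\partial_t-\Delta)\omega_a-\varepsilon\operatorname{curl}(K\omega_a\times\omega_a)$ is negligible.*

*Proof.* **Step 1: the heat operator on $\omega_0$.** Only the motion of the curve contributes. We integrate the term containing $T_t=\gamma_{ts}$ by parts and find

$$
(\partial_t-\Delta)\omega_0=\int_{\mathbb T}\big[(T\cdot\nabla H_t)\gamma_t-(\gamma_t\cdot\nabla H_t)T\big]d\sigma=\operatorname{curl}\int_{\mathbb T}H_t(x-\gamma)\,\gamma_t\times T\,d\sigma .
$$

Now use (4), (10), $k^\perp\times T=k$ and $\chi(\zeta-g_t)=\mathcal O(t^{-1/2})$. We obtain

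$$
(\partial_t-\Delta)\omega_0\simeq\varepsilon\operatorname{curl}\Big(\frac L{8\pi}k^\perp\times\chi\zeta T\Big). \tag{22}
$$

**Step 2: the heat operator on $\omega_1$.** Regard $\omega_1$ as a $C^1$ function of $(y,s,T,t)$. Its partial derivatives in $y$, $s$ and $T$ are bounded by $Ce^{-c\rho^2}$ times $t^{-1}$, $t^{-3/2}$ and $t^{-1/2}$, respectively. Here we use $|k_0'|+|D_s|\le C$.

Differentiating $y\cdot T=0$ in time at fixed $x$ gives

$$
\dot s=h^{-1}y\cdot T_t,\qquad\dot y=-\gamma_t-\dot sT,\qquad\dot T=T_t+\dot sk .
$$

(Since $T_s$ is continuous and $T_t\in L^2$, the chain rule is justified by mollifying $T$ in time.) Thus $|\dot s|\le Lmr$ and $|\dot y|+|\dot T|\le Lm$. These three variables therefore contribute $\mathcal O(L/t)$ to $\partial_t\omega_1$.

Since $dx=h\,dy\,ds$, each Cartesian component $\psi$ of $\omega_1$ satisfies

$$
\Delta\psi=\Delta_y\psi-h^{-1}k\cdot\nabla_y\psi+\operatorname{div}(T\partial_T\psi).
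$$

The last two terms are negligible, because $\nabla_y\omega_1=\mathcal O(1/t)$ and, by (8) and (13), $\partial_T\omega_1=\mathcal O(L/\sqrt t)$.

So we may compute in a fixed normal plane. For any $q(\xi,t)$,

$$
(\partial_t-\Delta_y)(t^{-1/2}Gq)=t^{-3/2}G\,\big(t\partial_t+\tfrac12+\tfrac12\xi\cdot\nabla_\xi-\Delta_\xi\big)q .
$$

Taking $q=\xi\cdot P$ gives

$$
(\partial_t-\Delta)\omega_1\simeq\chi\,t^{-3/2}G\;\xi\cdot\big[(t\partial_t+1+N)P\big]\;T . \tag{23}
$$

**Step 3: the nonlinear term.** By (11), (19) and (21), both $K\omega_a\times E$ and $(K\omega_1-\chi v)\times\chi\zeta T$ have $W$-norm at most $CL$. Combining this with (22),

$$
(\partial_t-\Delta)\omega_0-\varepsilon\operatorname{curl}(K\omega_a\times\omega_a)\simeq-\varepsilon\operatorname{curl}\Big[\chi\zeta\Big(u_0-\frac L{8\pi}k^\perp+v\Big)\times T\Big]. \tag{24}
$$

The binormal flow has removed the logarithmic term of (12). Multiply (12) by $\zeta$, and use (5) to replace $k$ by $k_0$. In the tube this gives

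$$
\zeta\Big(u_0-\frac L{8\pi}k^\perp+v\Big)=t^{-3/2}G\alpha\,\xi^\perp+t^{-1}Z+\mathcal O(L/\sqrt t),
$$

where

$$
Z=\big(Gv+\Omega\,\alpha\,\xi^\perp\big)+G\big((k_0\cdot\xi)\,\alpha\,\xi^\perp-\tfrac12\Psi k_0^\perp\big)+GV .
$$

The leading term contributes nothing to (24). Indeed, $\chi G\alpha\,\xi^\perp\times T=\chi G\alpha\,\xi$ is a function of $r$ times $\nabla r$, and hence a gradient.

For the next term, the splitting of $\nabla$ gives

$$
\operatorname{curl}(Z\times T)=-t^{-1/2}(\operatorname{div}_\xi Z)\,T+T\times\partial_T(Z\times T),
$$

where $\operatorname{div}_\xi$ is the divergence in the normal plane. By (8), (13) and the bounds on $v$, the last term is $\mathcal O(L)$. It is therefore negligible after multiplication by $t^{-1}$.

Since $\nabla_\xi G=-\frac12G\xi$, $\nabla_\xi\Psi=\alpha\xi$ and $a\cdot\xi^\perp=-\xi\cdot a^\perp$, the three parts of $Z$ have divergences

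$$
G\,\xi\cdot\big(\tfrac12BP-\alpha P\big)^\perp,\qquad G\,\big(\tfrac14\Psi-\tfrac32\alpha\big)\,\xi\cdot k_0^\perp,\qquad-\tfrac12G\,\xi\cdot V .
$$

Up to negligible terms, (24) therefore equals

$$
\varepsilon\,\chi\,t^{-3/2}G\;\xi\cdot\big[(\Lambda P+\phi k_0)^\perp-\tfrac12V\big]\;T .
$$

By (18), this cancels the right side of (23). ∎

## 7. Proof of the theorem

We seek $\omega=\omega_a+w$, where $w(0)=0$ and

$$
(\partial_t-\Delta)w=-F+\varepsilon\operatorname{curl}\big(K\omega_a\times w+Kw\times\omega_a+Kw\times w\big). \tag{25}
$$

Let $X$ be the Banach space of $w\in C([0,t_0];L^2)\cap L^2(0,t_0;H^1)$ with

$$
\|w\|_X^2=\sup_{0<t\le t_0}\frac1{tL^2}\Big(\|w(t)\|_W^2+\int_0^t\|\nabla w\|_W^2\Big)<\infty .
$$

By Duhamel's formula, (25) reads $w=w_*+\varepsilon\mathcal Aw+\varepsilon\mathcal Q(w,w)$, with $\mathcal A$ linear and $\mathcal Q$ bilinear. We bound the three terms by Lemma 2. Since $t_0\le e^{-3}$, the function $tL^2$ is increasing, and

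$$
\int_0^tL(t')^2\,dt'\le2tL^2,\qquad\int_0^t\frac{L(t')}{\sqrt{t'}}\,dt'\le4\sqrt t\,L .
$$

*The source.* Proposition 6 gives $\|w_*\|_X\le C$.

*The linear term.* By (21) and Lemma 1,

$$
\|K\omega_a\times w\|_W+\|Kw\times\omega_a\|_W\le\frac C{\sqrt t}\|w\|_W+\frac Ct\|W^{-1/2}Iw\|_2\le CL\|w\|_X .
$$

Hence $\|\mathcal Aw\|_X\le C\|w\|_X$.

*The quadratic term.* Splitting the kernel at radius $a$ gives $\|Kw\|_\infty\le C(a^{1/2}\|w\|_6+a^{-1/2}\|w\|_2)$. By Sobolev's inequality and optimization in $a$, we get $\|Kw\|_\infty^2\le C\|w\|_2\|\nabla w\|_2$. Therefore

$$
\int_0^t\|Kw\times w'\|_W^2\le C\sqrt t\,(tL^2)^2\,\|w\|_X^2\|w'\|_X^2 ,
$$

and so $\|\mathcal Q(w,w')\|_X\le C\|w\|_X\|w'\|_X$.

These constants do not depend on $\varepsilon$. For $|\varepsilon|\le\varepsilon_0$ small, the contraction principle gives a solution of (25) with $\|w\|_X\le C$. Then $\omega=\omega_a+w$ solves the first equation in (4).

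As $t\to0$, we have $w\to0$ in $L^2$ and $\omega_1\to0$ in $L^1$, while $\omega_0$ tends to the initial filament in $H^{-2}$. So $\omega$ attains the datum in $H^{-2}$. The datum is divergence free because the curve is closed. Thus $\operatorname{div}\omega\in C([0,t_0];H^{-3})$ solves the heat equation with zero data, and it vanishes. For $t>0$ the vorticity is locally in $L^\infty_tL^2\cap L^2_tH^1$, so it is a strong solution of the Navier–Stokes equations.

Finally, (20) gives $\omega=\chi\zeta T+\tilde\omega$ with $\tilde\omega=E+w$. By (11), $\|E\|_W^2\le Ct$ and $\|\nabla E\|_W^2\le C$. Hence

$$
\|\tilde\omega(t)\|_W^2+\int_0^t\|\nabla\tilde\omega\|_W^2\le C\,tL^2 .
$$

Since $W\ge1$, this implies the unweighted bound.

Let $n$ be the unit normal from which $\theta$ is measured, and let $b=T\times n$. Then $k\cdot\xi=\kappa\rho\cos\theta$ and

$$
\Omega=\rho\,G\,\big[(P\cdot n)\cos\theta+(P\cdot b)\sin\theta\big].
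$$

Undoing the scaling gives (3) and the remainder estimate, with $\Omega^{\rm c}=\Gamma\rho G\,P\cdot n$ and $\Omega^{\rm s}=\Gamma\rho G\,P\cdot b$. The bound on these coefficients follows from $|P|\le C(|\Gamma|/\nu)(1+\rho)$. ∎

## References

[A] D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967).

[BGH] J. Bedrossian, P. Germain, B. Harrop-Griffiths, *Vortex filament solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 76 (2023); arXiv:1809.04109.

[CT] A. J. Callegari, L. Ting, *Motion of a curved vortex filament with decaying vortical core and axial velocity*, SIAM J. Appl. Math. 35 (1978).

[FIV] M. A. Fontelos, M. Ispizua, L. Vega, *Evolution of viscous vortex filaments and soliton-type propagation*, arXiv:2607.21439 (2026).

[FV] M. A. Fontelos, L. Vega, *Evolution of viscous vortex filaments and desingularization of the Biot–Savart integral*, arXiv:2311.12246 (2023).

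[GM] Y. Giga, T. Miyakawa, *Navier–Stokes flow in $\mathbb R^3$ with measures as initial vorticity and Morrey spaces*, Comm. Partial Differential Equations 14 (1989).

[GS] Th. Gallay, V. Šverák, *Vanishing viscosity limit for axisymmetric vortex rings*, Invent. Math. 237 (2024); arXiv:2301.01092.

[GW] Th. Gallay, C. E. Wayne, *Global stability of vortex solutions of the two-dimensional Navier–Stokes equation*, Comm. Math. Phys. 255 (2005).

[JS] R. L. Jerrard, D. Smets, *On Schrödinger maps from $T^1$ to $S^2$*, Ann. Sci. Éc. Norm. Supér. 45 (2012); arXiv:1105.2736.

[L] A. Leonard, *Computing three-dimensional incompressible flows with vortex elements*, Annu. Rev. Fluid Mech. 17 (1985).
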